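# Decay of solitons and self-similar waves in the fractional Zakharov–Kuznetsov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The influence of the fractional order $\alpha\in(0,1)$ on nonlinear waves is determined for the two-dimensional fractional Zakharov–Kuznetsov (FZK) equation with the Caputo derivative. Every square-integrable initial wave generates a global solution whose $L^2$ norm and amplitude tend to zero, so no localized soliton or multi-soliton survives. For $\alpha<3/4$ and integrable data of any size and nonzero mass, the amplitude has the exact order $t^{-2\alpha/3}$. In the same range there is a self-similar wave of every mass. When the mass is small, this wave is unique and attracts all integrable $L^2$ data of that mass, however large.

**Keywords:** Zakharov–Kuznetsov equation · Caputo derivative · Solitons · Sharp decay · Self-similar solutions.

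## 1 Introduction:

Solitary waves arise from a balance between nonlinearity and dispersion. For the Korteweg–de Vries equation, Hirota [1] described their collisions by exact formulas. Zakharov and Kuznetsov [2] extended that equation to waves in a magnetized plasma. The localized solitons of their equation are orbitally stable [3] and, in the plane, asymptotically stable [4], and multi-solitons exist [5]. Fractional versions have been studied mostly through approximation schemes, for example in [6, 7].

A fractional time derivative gives the medium a memory. We consider the FZK equation

$$D_t^\alpha u+6uu_x+u_{xxx}+u_{xyy}=0,\qquad (x,y)\in\mathbb R^2,\quad u(0)=u_0, \tag{1}$$

where $u$ is real, $0<\alpha<1$ and $D_t^\alpha$ is the Caputo derivative. Dutta, Chatterjee and Nasipuri [8] proposed one- and two-soliton solutions of (1) through the substitution $\xi=t^\alpha/\Gamma(1+\alpha)$. That substitution needs a chain rule which fractional derivatives do not obey [9]. The fate of solitons under (1) therefore requires a different analysis.

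We prove that all $L^2$ solutions are global and decay (Theorem 1). We then find the sharp rate (Theorem 2) and the self-similar waves that replace the solitons (Theorem 3). To our knowledge, no large-data decay theorem was available for (1). The mass $\int u_0$ is invariant under the scaling of (1), so the nonlinearity remains as strong as the dispersion at large times.

The closest earlier work is the following. Bountis et al. [10] observed numerically that a Caputo derivative damps sine-Gordon breathers. Mild solutions of time-fractional dispersive equations are studied in [11], and small self-similar solutions of a time-fractional Schrödinger equation in [12]. Energy methods for time-fractional diffusion are developed in [13, 14]. Ignat [15] obtained optimal rates for one-dimensional convection–diffusion by using the bound $\int u_0u\le\|u_0\|_1\|u\|_\infty$ together with barriers. We use the same bound. In [15] the estimate is closed by the diffusion term, and (1) has no such term. Our replacement is Lemma 4, which uses the sign of $u^2$ in an approximate elliptic equation. Testing against this sign is familiar from Liouville theorems [16] and from local decay estimates for $\alpha=1$ [17].

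Section 2 collects the fractional calculus. Section 3.1 describes the method, Sections 3.2–3.4 contain the three theorems, and Section 3.5 treats the plane solitons of [8]. Section 4 gives the discussion and conclusion.

## 2 Fractional Calculus:

### 2.1 Definition-I:

The Riemann–Liouville integral is $J^\alpha\phi(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}\phi(s)\,ds$. It satisfies

$$J^\alpha t^m=\frac{\Gamma(m+1)}{\Gamma(m+\alpha+1)}\,t^{m+\alpha},\qquad m>-1. \tag{2}$$

### 2.2 Definition-II:

The Caputo derivative is $D^\alpha\phi=\frac d{dt}J^{1-\alpha}(\phi-\phi(0))$. As usual, $D^\alpha\phi=f$ is understood as $\phi=\phi(0)+J^\alpha f$. For $\xi=t^\alpha/\Gamma(1+\alpha)$, formula (2) gives $D^\alpha\xi=1$ but $D^\alpha\xi^2=\Gamma(1+2\alpha)\Gamma(1+\alpha)^{-2}\xi\ne2\xi$.

### 2.3 Definition-III:

The Mittag-Leffler functions are $E_{\alpha,\gamma}(z)=\sum_{j\ge0}z^j/\Gamma(\alpha j+\gamma)$ and $E_\alpha=E_{\alpha,1}$. We use three standard facts [18, 19].

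**(M1)** For $z\in\mathbb C$ and $f\in L^1_{\rm loc}$, the unique locally integrable solution of $\phi=\phi_0+J^\alpha(z\phi+f)$ is
$$\phi(t)=E_\alpha(zt^\alpha)\phi_0+\int_0^t(t-s)^{\alpha-1}E_{\alpha,\alpha}(z(t-s)^\alpha)f(s)\,ds.$$
Also $\frac d{dt}E_\alpha(zt^\alpha)=zt^{\alpha-1}E_{\alpha,\alpha}(zt^\alpha)$.

**(M2)** As $|z|\to\infty$ with $\operatorname{Re}z\le0$, we have $E_\alpha(z)=O(|z|^{-1})$ and $E_{\alpha,\alpha}(z)=\frac{\alpha}{\Gamma(1-\alpha)}z^{-2}+O(|z|^{-3})$.

**(M3)** $E_{\alpha,\alpha}(-s)\ge0$ for $s\ge0$.

The next lemma is a quantitative form of Luchko's extremum principle [20]. Its proof uses Yosida kernels, as in [14].

**Lemma 1.** *Let $\varphi\in L^1(0,1)$ be continuous on $(0,1]$. Suppose that $\psi=J^\alpha\varphi\ge0$ and $\psi(1)=0$. Then*
$$\alpha\int_0^1\frac{\psi(s)}{(1-s)^{1+\alpha}}\,ds\le-\Gamma(1-\alpha)\varphi(1).$$

*Proof.* Put $r_n(t)=nt^{\alpha-1}E_{\alpha,\alpha}(-nt^\alpha)\ge0$. For every $\delta>0$ we have $\int_0^\delta r_n=1-E_\alpha(-n\delta^\alpha)\to1$, and $r_n(t)\le Cn^{-1}t^{-1-\alpha}$. Hence $(r_n*\varphi)(1)\to\varphi(1)$.

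By (M1) with $z=-n$, $n\psi=r_n*(\varphi+n\psi)$. At $t=1$ this reads $(nr_n*\psi)(1)=-(r_n*\varphi)(1)$. Since $nr_n(t)\to\alpha t^{-1-\alpha}/\Gamma(1-\alpha)$, Fatou's lemma gives the claim. ∎

## 3 Mathematical Construction:

Write $\mathbf x=(x,y)$, $k=(k_1,k_2)$ and $\hat f(k)=\int e^{-ik\cdot\mathbf x}f\,d\mathbf x$. Set
$$\beta=\frac\alpha3,\qquad \omega(k)=k_1|k|^2,\qquad \rho(k)=\frac1{1+|\omega(k)|}.$$
In polar coordinates, the set $\{|\omega|\le\lambda\}$ has area $\frac12\lambda^{2/3}\int_0^{2\pi}|\cos\theta|^{-2/3}d\theta$. Therefore
$$\rho\in L^q(\mathbb R^2)\ \text{ for }1\le q\le\infty,\qquad |k_1|\rho(k)\le C(1+|k|)^{-2}. \tag{3}$$

Equation (1) means that $\hat u=\hat u_0+J^\alpha(i\omega\hat u-3ik_1\widehat{u^2})$. By (M1), this is equivalent to
$$u(t)=S(t)u_0+\mathcal B(u,u)(t), \tag{4}$$
where
$$\widehat{S(t)u_0}=E_\alpha(i\omega t^\alpha)\hat u_0,\qquad \widehat{\mathcal B(u,v)}(t,k)=\int_0^t\kappa(t-s,k)\,\widehat{uv}(s,k)\,ds,$$
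and $\kappa(t,k)=-3ik_1t^{\alpha-1}E_{\alpha,\alpha}(i\omega t^\alpha)$.

We allow data $u_0=a+b$, where $a$ is a finite real measure with total variation $\|a\|$ and $b\in L^2$ is real. A *solution on $(0,T]$* is a real function $u\in C((0,T];L^2)$ that satisfies (4) and for which $t^\beta\|u(t)\|_2$ is bounded.

By (M2),
$$|E_\alpha(i\omega t^\alpha)|\le C\rho(t^\beta k),\qquad |\kappa(t,k)|\le Ct^{\alpha-1}|k_1|\,\rho(t^\beta k)^2. \tag{5}$$
Together with (3), this gives
$$\|\kappa(t)\|_{L^2(|k|\ge R)}\le Ct^{\beta-1}(1+Rt^\beta)^{-2},\qquad R\ge0. \tag{6}$$
Taking $R=0$ and using $|\widehat{uv}|\le\|u\|_2\|v\|_2$, we obtain
$$\|\mathcal B(u,v)(t)\|_2\le C_0\int_0^t(t-s)^{\beta-1}\|u(s)\|_2\|v(s)\|_2\,ds. \tag{7}$$
We put $C_1=C_0\int_0^1(1-s)^{\beta-1}s^{-2\beta}ds$. The substitution $z=h^\alpha$ in (5) also gives
$$\int_0^t|\kappa(h,k)|\,dh\le Ct^\alpha|k_1|\rho(t^\beta k),\qquad \int_0^1|\kappa(h,k)|^2h^{1+\alpha}\,dh\le Ck_1^2\rho(k)^3. \tag{8}$$

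If $u$ is a solution, then so is $u_{[T]}(t,\mathbf x)=T^{2\beta}u(Tt,T^\beta\mathbf x)$. Its datum has Fourier transform $\hat u_0(T^{-\beta}k)$. This scaling preserves $\|a\|$ and multiplies $\|b\|_2$ by $T^\beta$, and
$$\|u_{[T]}(t)\|_p=T^{2\beta(1-1/p)}\|u(Tt)\|_p. \tag{9}$$

**Lemma 2.** *Let $u$ be a solution on $(0,1]$ with $\|u(t)\|_2\le Lt^{-\beta}$. Then*
$$|\widehat{\mathcal B(u,u)}(t,k)|\le CL^2t^\beta|k_1|\rho(t^\beta k). \tag{10}$$
*Moreover, with $C'$ depending only on $\alpha$, $L$ and $\|a\|+\|b\|_2$,*
$$\|u(t)^2\|_2\le C't^{-\alpha},\qquad \big\||\omega|^{1/2}\hat u(t)\big\|_2\le C't^{-5\alpha/6}, \tag{11}$$
$$\|\widehat{\mathcal B(u,u)}(1)\|_{L^1(|k|\ge R)}\le\frac{C'}{1+R}. \tag{12}$$
*In particular, $\|u(1)\|_\infty\le\|\hat u(1)\|_1\le C'$.*

*Proof.* Use $|\widehat{u^2}(s,k)|\le L^2s^{-2\beta}$ and split the time integral at $t/2$. Then (5) and (8) give (10).

By (3) and (5),
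$$|\hat u(t,k)|\le C\rho(t^\beta k)(\|a\|+|\hat b(k)|)+CL^2(1+t^\beta|k|)^{-2}.$$
Hence $\|\hat u(t)\|_{4/3}\le C't^{-\alpha/2}$. The Hausdorff–Young inequality gives the first bound in (11).

For the second bound, the linear term is controlled by $|\omega|^{1/2}\rho(t^\beta k)\le t^{-\alpha/2}\rho(t^\beta k)^{1/2}$ and $\rho^{1/2}\in L^2\cap L^\infty$. Since $|k_1|\le|\omega|^{1/3}$, we have $|\omega|^{1/2}|\kappa(h,k)|\le Ch^{\alpha/6-1}$. The nonlinear term is thus at most $C'\int_0^t(t-s)^{\alpha/6-1}s^{-\alpha}ds=C't^{-5\alpha/6}$.

By Cauchy–Schwarz and (6), the left side of (12) is at most
$$C'\int_0^1(1-s)^{\beta-1}\big(1+R(1-s)^\beta\big)^{-2}s^{-\alpha}\,ds\le\frac{C'}{1+R}.$$
The last assertion follows because $\|\rho\hat u_0\|_1\le C(\|a\|+\|b\|_2)$. ∎

### 3.1 Record-time method:

Fix an exponent $\sigma$ with
$$0\le\sigma\le\tfrac14,\qquad\sigma<1-\alpha.$$
We call $T>0$ a *record time* if $s^\sigma\|u(s)\|_2\le T^\sigma\|u(T)\|_2$ for all $0<s\le T$. By scaling we may take $T=1$. In that case we write
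$$U=u(1),\qquad A=\|U\|_2,\qquad F=\langle u_0,U\rangle,\qquad \Lambda=\|\rho\hat u_0\|_1,$$
$$I=\int_0^1\frac{\|U-s^\sigma u(s)\|_2^2}{s^\sigma(1-s)^{1+\alpha}}\,ds.$$
The pairing $F$ is defined because $\hat U\in L^1\cap L^2$. In Lemmas 3 and 4 and in Proposition 1, the constants in the conclusions depend only on $\alpha$ and $\sigma$.

**Lemma 3.** *If $1$ is a record time, then*
$$c_\sigma A^2+\frac\alpha2I\le F,\qquad c_\sigma=\frac{\Gamma(1-\alpha)\Gamma(1-\sigma)}{\Gamma(1-\sigma-\alpha)}>0. \tag{13}$$

*Proof.* Pair the equation with $U$. This gives $\langle u(t),U\rangle=F+J^\alpha f(t)$, where
$$f(s)=(2\pi)^{-2}\int i\omega\,\hat u(s)\overline{\hat U}\,dk+3\langle u(s)^2,U_x\rangle.$$
Here $U_x\in L^2$ by (11), since $|k_1|\le1+|\omega|^{1/2}$. By (11), both integrals converge absolutely and are $O(s^{-\alpha})$, which justifies Fubini's theorem.

The functions $|\omega|^{1/2}\hat u(s)$ and $u(s)^2$ are locally bounded in $L^2$ for $s>0$, and $u$ is continuous in $L^2$. They are therefore weakly continuous in $L^2$, so $f$ is continuous on $(0,1]$. Moreover $f(1)=0$, because $\omega$ is odd, $|\hat U|^2$ is even, and $\int\partial_x(U^3)=0$.

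Let $\psi(s)=A^2s^{-\sigma}-\langle u(s),U\rangle$. Then $\psi(1)=0$. Since $\|s^\sigma u(s)\|_2\le A$,
$$\psi(s)\ge\tfrac12s^{-\sigma}\|U-s^\sigma u(s)\|_2^2.$$
By (2) and $\sigma+\alpha<1$, we have $\psi=J^\alpha\varphi$ with
$$\varphi(s)=\frac{c_\sigma A^2s^{-\sigma-\alpha}-Fs^{-\alpha}}{\Gamma(1-\alpha)}-f(s).$$
Lemma 1 now gives (13). ∎

Since $F\le\|a\|\,\|U\|_\infty+\|b\|_2A$, it remains to bound $\|U\|_\infty$ by a power of $F$ smaller than one. Scaling alone suggests the power one, which would suffice only for small data.

**Lemma 4.** *If $1$ is a record time, then either $F\le\Lambda^2$ or*
$$\|U\|_\infty\le C\big(F^{1/2}+F^{17/20}\big).$$

*Proof.* Assume $F>\Lambda^2$. Put $H=\|U\|_\infty$, which is finite by Lemma 2. Let $V=U-S(1)u_0$, so that $\|V-U\|_\infty\le C\Lambda$.

*Step 1: an approximate elliptic equation.* By (M1), $\int_0^1\kappa(h,k)\,dh=3(1-E_\alpha(i\omega))/|k|^2$. Thus
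$$\hat V=\frac{3(1-E_\alpha(i\omega))}{|k|^2}\,\widehat{U^2}+e,\qquad e(k)=\int_0^1\kappa(1-s,k)\big(\widehat{u^2}(s,k)-\widehat{U^2}(k)\big)\,ds.$$
The interval $s\le\frac12$ contributes at most $CA^2|k_1|\rho^2$ to $|e|$, by (5) and $\|u(s)\|_2^2\le A^2s^{-1/2}$.

For $s\ge\frac12$ we have $\|u(s)^2-U^2\|_1\le CA\|u(s)-U\|_2$, and
$$\|u(s)-U\|_2\le C\|U-s^\sigma u(s)\|_2+CA(1-s).$$
By Cauchy–Schwarz and (8), this interval contributes at most $CA(I+A^2)^{1/2}|k_1|\rho^{3/2}$.

Using (13), we get $|e|\le CF|k_1|\rho^{3/2}$. Multiplication by $|k|^2$ yields
$$-\Delta V=3U^2+r,\qquad |\hat r|\le CF\big(\rho+|\omega|\rho^{3/2}\big)\le CF|\omega|^{-1/2}. \tag{14}$$

*Step 2: $U^2$ cannot concentrate.* Let $\Phi(\mathbf x)=\exp(-\sqrt{1+|\mathbf x|^2})$, a Schwartz function. For $N>0$ put $\Phi_N=\Phi(N\,\cdot)$ and
$$Z=NA+\Lambda+FN^{-3/2}.$$
By (14), $3\Phi_N*U^2=-(\Delta\Phi_N)*V-\Phi_N*r$. The first term is bounded by
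$$\|\Delta\Phi_N\|_2A+C\|\Delta\Phi_N\|_1\Lambda\le C(NA+\Lambda).$$
The function $|\omega|^{-1/2}$ is homogeneous of degree $-3/2$ and locally integrable. The second term is therefore bounded by
$$CF\int N^{-2}|\hat\Phi(k/N)|\,|\omega|^{-1/2}\,dk=CFN^{-3/2}.$$
Consequently
$$\|\Phi_N*U^2\|_\infty\le CZ. \tag{15}$$

*Step 3: the amplitude.* Let $G=K_0(|\mathbf x|)/2\pi$ be the positive kernel of $(1-\Delta)^{-1}$. Then $G_N=G(N\,\cdot)$ is the kernel of $(N^2-\Delta)^{-1}$. By (14),
$$V=3G_N*U^2+N^2G_N*V+G_N*r.$$
We have $\|N^2G_N\|_2=CN$, $\|N^2G_N\|_1=1$ and $\int(N^2+|k|^2)^{-1}|\omega|^{-1/2}dk=CN^{-3/2}$. As in Step 2, the last two terms are thus bounded by $CZ$.

The kernel $G$ has a logarithmic singularity at the origin and is $O(e^{-|\mathbf x|})$ at infinity, so $G\Phi^{-3/4}\in L^4$. Hölder's inequality and (15) give
$$\|G_N*U^2\|_\infty\le\|G_N\Phi_N^{-3/4}\|_4\,\big\|\Phi_N*|U|^{8/3}\big\|_\infty^{3/4}\le CN^{-1/2}H^{1/2}Z^{3/4}.$$
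Hence $H\le CZ+CN^{-1/2}H^{1/2}Z^{3/4}$, which implies $H\le C(Z+Z^{3/2}/N)$.

Choose $N=F^{1/5}$. Since $A\le CF^{1/2}$ and $\Lambda\le F^{1/2}$, we have $Z\le C(F^{1/2}+F^{7/10})$ and $Z^{3/2}/N\le C(F^{11/20}+F^{17/20})$. All four exponents lie in $[\frac12,\frac{17}{20}]$, and the lemma follows. ∎

**Proposition 1.** *Put $\Theta(m)=m+m^{10/3}$. At every record time $T$,*
$$\|u(T)\|_2\le C\,\Theta(\|a\|)\,T^{-\beta}+C\|b\|_2. \tag{16}$$

*Proof.* By scaling, take $T=1$. If $F\le\Lambda^2$, then $F^{1/2}\le C(\|a\|+\|b\|_2)$. Otherwise Lemmas 3 and 4 give
$$F\le C\|a\|\big(F^{1/2}+F^{17/20}\big)+C\|b\|_2F^{1/2}.$$
In both cases $A\le CF^{1/2}\le C\Theta(\|a\|)+C\|b\|_2$. ∎

### 3.2 Square-integrable solutions:

**Theorem 1.** *Let $0<\alpha<1$ and $u_0\in L^2(\mathbb R^2)$. Equation (1) has a unique solution $u\in C([0,\infty);L^2)$. On bounded time intervals it depends continuously on $u_0$. It satisfies $\|u(t)\|_2\le\|u_0\|_2$, and*
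$$\|u(t)\|_2+\|u(t)\|_\infty\to0\qquad(t\to\infty).$$

*Proof.* By (7), the usual contraction argument for Volterra equations gives a unique maximal solution in $C([0,T^*);L^2)$. The argument can be restarted at any time, with the past treated as a given term. Thus $T^*<\infty$ would force $\|u(t)\|_2$ to be unbounded.

Suppose the maximum of $\|u\|_2$ on $[0,t]$ is attained at $T>0$. Lemma 3 with $\sigma=0$, for which $c_0=1$, gives $\|u(T)\|_2^2\le\langle u_0,u(T)\rangle$. Hence $\|u(t)\|_2\le\|u_0\|_2$, and $T^*=\infty$. Continuous dependence follows from (7) and the singular Gronwall inequality.

*Decay in $L^2$.* Write $u_0=a+b$ with $a\in L^1$ and $b\in L^2$. Take an admissible $\sigma$ with $0<\sigma\le\beta$, and let $T\in(0,t]$ maximize $s^\sigma\|u(s)\|_2$ on $[0,t]$. If $T\le1$, the maximum is at most $\|u_0\|_2$. If $T>1$, we use (16). In either case
$$\|u(t)\|_2\le\big(\|u_0\|_2+C\Theta(\|a\|)\big)t^{-\sigma}+C\|b\|_2. \tag{17}$$
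Since $\|b\|_2$ can be made arbitrarily small, $\|u(t)\|_2\to0$.

*Decay in $L^\infty$.* Here constants may depend on $\|u_0\|_2$. By (5) and (8),
$$|\hat u(s,k)|\le C\rho(s^\beta k)|\hat u_0(k)|+C|k|^{-2}.$$
Use this for $|k|\ge1$ and the $L^2$ bound for $|k|\le1$. We get $\|\hat u(s)\|_{4/3}\le C(1+s^{-\beta/2})$, and so $\|u(s)^2\|_2\le C(1+s^{-\beta})$. Splitting frequencies at $|k|=R$ and applying (6),
$$\|u(t)\|_\infty\le CR\|u(t)\|_2+Ct^{-\beta}+C\int_0^t\frac{(t-s)^{\beta-1}(1+s^{-\beta})}{(1+R(t-s)^\beta)^2}\,ds.$$
The part $s\le1$ of the integral tends to zero, and the rest is at most $C/R$. Let $t\to\infty$ and then $R\to\infty$. ∎

Thus, for every $\alpha<1$, equation (1) has no nonzero soliton or breather in $L^2(\mathbb R^2)$. No solution converges to a nontrivial sum of such waves.

### 3.3 Sharp decay of the amplitude:

**Theorem 2.** *Let $u_0\in L^1\cap L^2$ and $M=\int u_0$. Assume that $\alpha<3/4$, or that $\|u_0\|_1$ is smaller than a positive constant depending on $\alpha$. Then, for $2\le p\le\infty$ and $t>0$,*
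$$\|u(t)\|_p\le C(\alpha,\|u_0\|_1)\,t^{-\frac{2\alpha}3(1-\frac1p)}. \tag{18}$$
*If $M\ne0$, the reverse inequality holds for $t\ge1$, with a positive constant depending on $\alpha$ and $u_0$.*

*For $\alpha\ge3/4$ and data of any size, $\|u(t)\|_2=O(t^{-\sigma})$ for every $\sigma<1-\alpha$.*

*Proof.* Take $a=u_0$ and $b=0$. The last assertion is (17), since $1-\alpha\le\beta$ when $\alpha\ge3/4$.

For $\alpha<3/4$ we have $\beta<\frac14<1-\alpha$, so we may take $\sigma=\frac14$. Let $T\in(0,t]$ maximize $s^{1/4}\|u(s)\|_2$ on $[0,t]$. By (16),
$$t^\beta\|u(t)\|_2\le(T/t)^{1/4-\beta}\,T^\beta\|u(T)\|_2\le C\Theta(\|u_0\|_1). \tag{19}$$

For small data and any $\alpha$, let $n(t)=\sup_{s\le t}s^\beta\|u(s)\|_2$. This function is continuous and vanishes at $0$. By (5) and (7), $n\le C\|u_0\|_1+C_1n^2$. Hence $n\le2C\|u_0\|_1$.

This proves (18) for $p=2$. Lemma 2 applied to $u_{[t]}$, together with (9), gives $p=\infty$. Interpolation gives the remaining exponents.

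Now let $M\ne0$. By (10),
$$\hat u_{[t]}(1,k)=E_\alpha(i\omega)\hat u_0(t^{-\beta}k)+O(|k|),$$
uniformly in $t$. So there is $\delta>0$ such that $|\hat u_{[t]}(1,k)-M|\le|M|/2$ for $|k|\le\delta$ and $t\ge1$. Choose a nonzero Schwartz function $\chi$ with $\hat\chi\ge0$ supported in $|k|\le\delta$. Then $|\langle u_{[t]}(1),\chi\rangle|\ge c|M|$. Hölder's inequality and (9) give the lower bound. ∎

In particular, let $u_0$ be a finite sum of ground-state solitons of the classical equation. These are positive, and their $L^1$ norm does not depend on their speed. For $\alpha<3/4$, the amplitude of the resulting wave has the exact order $t^{-2\alpha/3}$. The constant in the upper bound depends only on $\alpha$ and the number of solitons.

### 3.4 Self-similar solutions:

For real $W\in L^2$, put
$$w(t,\mathbf x)=t^{-2\alpha/3}\,W(t^{-\alpha/3}\mathbf x).$$
We call $W$ a *profile of mass $M$* if $w$ solves (1) with datum $M\delta_0$. Every profile is bounded, by Lemma 2.

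**Theorem 3.** *(a) If $\alpha<3/4$, there is a profile of every mass $M\in\mathbb R$.*

*(b) For every $\alpha\in(0,1)$ there is $M_0>0$ such that each $|M|\le M_0$ has a profile $W_M$ with the following property. Let $u_0\in L^1\cap L^2$ have mass $M$, and assume that $\alpha<3/4$ or $\|u_0\|_1\le M_0$. Then*
$$t^{\frac{2\alpha}3(1-\frac1p)}\|u(t)-w_M(t)\|_p\to0\qquad(t\to\infty),\quad 2\le p\le\infty. \tag{20}$$
*Here $W_0=0$. For $\alpha<3/4$, $W_M$ is the only profile of mass $M$.*

*Proof.* By scaling, $W$ is a profile of mass $M$ exactly when
$$W=MP+Q(W),\qquad P=S(1)\delta_0\in L^2,\quad Q(W)=\mathcal B(w,w)(1). \tag{21}$$
By (7),
$$\|Q(W)-Q(W')\|_2\le C_1(\|W\|_2+\|W'\|_2)\|W-W'\|_2. \tag{22}$$
If $\alpha<3/4$, then $\|w(s)\|_2=s^{-\beta}\|W\|_2\le s^{-1/4}\|W\|_2$ for $s\le1$. So $1$ is a record time with $\sigma=\frac14$, and Proposition 1 shows that every profile satisfies
$$\|W\|_2\le C\Theta(|M|). \tag{23}$$

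*Part (a).* We combine (23) with the Leray–Schauder degree, as Jia and Šverák [21] did for the Navier–Stokes equations.

First we show that $Q$ is compact on $L^2$. We have $Q(W)=\int\Psi_{\mathbf z}W(\mathbf z)^2\,d\mathbf z$, where
$$\hat\Psi_{\mathbf z}(k)=\int_0^1\kappa(1-s,k)\,s^{-2\beta}e^{-is^\beta k\cdot\mathbf z}\,ds.$$
As in (10), $|\hat\Psi_{\mathbf z}(k)|\le C(1+|k|)^{-2}$. Hence $\mathbf z\mapsto\Psi_{\mathbf z}$ is continuous into $L^2$.

Let $|\mathbf z_n|\to\infty$. Along a subsequence $\mathbf z_n/|\mathbf z_n|$ converges, so $|k\cdot\mathbf z_n|\to\infty$ for almost every $k$. The Riemann–Lebesgue lemma in the variable $s^\beta$, followed by dominated convergence, gives $\Psi_{\mathbf z_n}\to0$ in $L^2$ along this subsequence. Thus $\{\Psi_{\mathbf z}\}\cup\{0\}$ is compact, and so is its closed convex hull $\mathcal K$. Since $Q(W)\in\|W\|_2^2\,\mathcal K$, the map $Q$ is compact. It is continuous by (22).

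If $W=\theta Q(W)$ with $0\le\theta\le1$, then $\theta W$ is a profile of mass zero. By (23), $\theta W=0$, and hence $W=0$. So $\mathrm{Id}-Q$ has degree one on every ball centred at the origin. By (23) again, the equations $W=\theta MP+Q(W)$, $0\le\theta\le1$, have no solution on a sufficiently large sphere. Homotopy invariance gives a solution of (21).

*Part (b).* For small $M_0$, (22) shows that (21) has a unique solution $W_M$ with $\|W_M\|_2\le1/(4C_1)$. If $\alpha<3/4$, then after decreasing $M_0$ every profile of mass $M$ lies in this ball, by (23).

Let $A_\infty=\limsup_{t\to\infty}t^\beta\|u(t)\|_2$. We claim that $A_\infty\le1/(4C_1)$ when $M_0$ is small. For small $\|u_0\|_1$ this follows from the proof of Theorem 2. For $\alpha<3/4$ it follows from
$$A_\infty\le C\Theta(|M|),\qquad C=C(\alpha), \tag{24}$$
which we now prove.

We may assume $A_\infty>0$. Choose $t_n\to\infty$ with $t_n^\beta\|u(t_n)\|_2\to A_\infty$, and let $T_n$ maximize $s^{1/4}\|u(s)\|_2$ on $[0,t_n]$. Then
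$$T_n^{1/4}\|u_0\|_2\ge t_n^{1/4}\|u(t_n)\|_2\to\infty,$$
so $T_n\to\infty$. Let $U_n,A_n,F_n,\Lambda_n$ be the quantities of Section 3.1 for $u_{[T_n]}$. As in (19), $A_n\ge t_n^\beta\|u(t_n)\|_2$.

The transforms $\hat u_0(T_n^{-\beta}k)$ are uniformly bounded and converge locally uniformly to $M$. Hence $\Lambda_n\to|M|\,\|\rho\|_1$. By (19), (5) and (12), the functions $\hat U_n$ are bounded in $L^1$ and have uniformly small tails. Therefore $F_n$ is bounded and $F_n=MU_n(0)+o(1)$. Lemma 4 shows that for each $n$ either $F_n\le\Lambda_n^2$ or
$$F_n\le C|M|\big(F_n^{1/2}+F_n^{17/20}\big)+o(1).$$
Thus $\limsup F_n^{1/2}\le C\Theta(|M|)$, and Lemma 3 gives (24).

We finish with a standard argument for critical equations (compare [22]). Let $d=\limsup_{t\to\infty}t^\beta\|u(t)-w_M(t)\|_2$, which is finite. By dominated convergence,
$$t^\beta\|S(t)(u_0-M\delta_0)\|_2\le C\big\|\rho(k)\big(\hat u_0(t^{-\beta}k)-M\big)\big\|_2\to0.$$
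Subtract the equations (4) for $u$ and $w_M$, apply (7) to $\mathcal B(u-w_M,u+w_M)$, and rescale the time integral to $(0,1)$. The reverse Fatou lemma gives
$$d\le C_1(A_\infty+\|W_M\|_2)\,d\le\tfrac12d.$$
So $d=0$, that is, $u_{[t]}(1)\to W_M$ in $L^2$. The Fourier transforms have uniformly small $L^1$ tails, so they also converge in $L^1$. This gives convergence in $L^\infty$, and (20) follows by interpolation and (9). ∎

The limiting wave is nonlinear whenever $M\ne0$. Indeed, as $k\to0$,
$$\widehat{Q(W)}(k)=-3ik_1\Big(\frac{\Gamma(1-2\beta)}{\Gamma(1+\beta)}\|W\|_2^2+o(1)\Big),$$
so $W_M\ne MP$.

### 3.5 Plane solitons:

The waves in [8] are constant along lines and do not belong to $L^2(\mathbb R^2)$. The same method applies to them.

**Proposition 2.** *Let $u=v(t,x+ly)$ solve (1), where $l\in\mathbb R$, $v\in C([0,T];H^3(\mathbb R))$ and $v(0)\ne0$. Then $\|v(t)\|_{L^2(\mathbb R)}<\|v(0)\|_{L^2(\mathbb R)}$ for $0<t\le T$.*

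*Proof.* Otherwise the norm attains its maximum at a positive time, which we scale to $1$. The proof of Lemma 3 applies in $L^2(\mathbb R)$ with $\sigma=0$, since $f$ is continuous and $f(1)=0$. It gives
$$A^2+\tfrac\alpha2I\le\langle v(0),v(1)\rangle\le A^2.$$
Hence $I=0$, and $v$ is independent of time on $[0,1]$. The equation then gives $(1+l^2)v''=-3v^2$. A concave function in $L^2(\mathbb R)$ vanishes, which is a contradiction. ∎

The one-soliton of [8] has constant $L^2(\mathbb R)$ norm. So does every plane $N$-soliton of the classical equation after $t$ is replaced by $t^\alpha/\Gamma(1+\alpha)$. None of these functions solves (1) with the Caputo derivative.

## 4 Discussion and conclusion:

The effect of $\alpha$ on the FZK equation goes beyond a change of clock. At $\alpha=1$, localized solitons are stable. For every $\alpha<1$, they decay together with all other square-integrable waves. For $\alpha<3/4$, an integrable $L^2$ wave of nonzero mass has amplitude of order $t^{-2\alpha/3}$ and $L^2$ norm of order $t^{-\alpha/3}$, whatever its initial size. If the mass is small, the wave approaches a nonlinear self-similar shape determined by the mass alone.

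Two questions are not settled here. First, for $\alpha\ge3/4$ we obtain the sharp rate only for small $\|u_0\|_1$. For large data we obtain $\|u(t)\|_2=O(t^{-\sigma})$ with any $\sigma<1-\alpha$. The restriction arises because Lemma 3 needs $\sigma<1-\alpha$, while the sharp rate needs $\sigma\ge\alpha/3$. We do not know whether the rate can fail in this range. Second, for large mass we prove that profiles exist when $\alpha<3/4$, but not that they are unique or attracting.
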